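# The z-measures with Jack parameter: support, density function and tail process

Claude

*Autonomous unpublished manuscript*

**Abstract.** The z-measures on the Thoma simplex depend on parameters $z,z'$ and on the Jack parameter $\theta>0$. For $\theta=1$, Olshanski found their density function and proved that the Thoma parameters sum to 1 almost surely. We treat every $\theta>0$ and every nondegenerate pair $z,z'$. We construct the measures from independent exponential variables, prove the support theorem, and determine the logarithm of the $k$th Thoma parameter up to an error that is bounded in probability. The resulting rate of decay depends on whether $\theta$ is rational. We also obtain a formula for the correlation functions, convergence to a stationary tail process, and pairwise disjointness. Two conjectures of Korotkikh follow.

**Contents**

Introduction
§1. The z-measures and the growth process
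§2. The support
§3. Escape of rows and columns
§4. The rate of decay
§5. The density function
§6. The tail process
§7. An application: disjointness
References

In this paper we study a random point $\omega=(\alpha,\beta)$ of the Thoma simplex
$$\Omega=\Big\{\alpha_1\ge\alpha_2\ge\dots\ge0,\ \ \beta_1\ge\beta_2\ge\dots\ge0,\ \ \gamma:=1-\sum\alpha_i-\sum\beta_j\ge0\Big\}$$
distributed according to a nondegenerate z-measure $P=P_{z,z',\theta}$. Our main concern is the behavior of its small coordinates.

The case $\theta=1$ comes from harmonic analysis on the infinite symmetric group [KOV] and is well understood. Olshanski [O1] computed the density function and proved that $\gamma=0$ almost surely. Borodin [B] computed the higher correlation functions and showed that the coordinates are distinct. The correlation functions become determinantal after a random rescaling [B, BO3]. From this, Borodin and Olshanski [BO1] derived a stationary tail process and the limit of $\alpha_k^{1/k}$.

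The parameter $\theta$ was introduced by Kerov [Ke]. For integral $\theta$, the correlation functions of the $\alpha_i$ and their asymptotics at the origin were found in [BO2]. For $\theta=\frac12,2$ there are Pfaffian formulas [S]. For arbitrary $\theta$ the topological support is the whole of $\Omega$ [O3]. That note points out that neither a probabilistic construction of $P$ nor absolute continuity of its marginals was known. Korotkikh [Kor, Conjectures 3.4 and 3.5] conjectured that $\gamma=0$ and that the nonzero coordinates are distinct, for every $\theta$. He needs these two properties to extend his results on diffusions beyond $\theta=1$.

We prove the following for all $\theta>0$ and all nondegenerate $z,z'$. Let $\zeta_{ij}$, $i,j\ge1$, be independent standard exponential variables, and put
$$w_{ij}=\frac{\theta\,\zeta_{ij}}{\big(z+j-1-\theta(i-1)\big)\big(z'+j-1-\theta(i-1)\big)}.$$

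1) A point $\omega$ with law $P$ is obtained from the array $(w_{ij})$ by a deterministic rule, and $\gamma=0$ almost surely (Proposition 1.1, Theorem 2.2).

2) In this realization
$$\log\frac1{\alpha_k}=\sum_{i\le k}\sum_{j\ge1}w_{ij}+\log k+\varepsilon_k,$$
where $\varepsilon_k$ has exponential tails uniformly in $k$ (Theorem 4.1). Consequently $\alpha_k^{1/k}\to e^{-\mathfrak m}$ and $\beta_k^{1/k}\to e^{-\mathfrak m/\theta}$, where
$$\mathfrak m=\begin{cases}\dfrac{\pi\theta\,\sin\pi q(z-z')}{(z-z')\,\sin\pi qz\,\sin\pi qz'},&\theta=p/q\text{ in lowest terms},\\[3mm] \dfrac{\pi\theta}{|\operatorname{Im}z|},&\theta\text{ irrational}.\end{cases}\tag{0.1}$$
For $z=z'$ the first line is understood as a limit. For irrational $\theta$ and real $z$ we have $\mathfrak m=\infty$. When $\mathfrak m<\infty$ there is also a central limit theorem (Corollary 4.2).

3) The density function and the higher correlation functions are explicit averages over z-measures with shifted parameters. Any finite set of coordinates has a joint density (§5). Together with 1), this proves both conjectures of [Kor].

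4) On the logarithmic scale, the small coordinates converge to a stationary point process. The intensities of the $\alpha$-points and $\beta$-points are $1/\mathfrak m$ and $\theta/\mathfrak m$ (Theorem 6.1).

5) The measures $P_{z,z',\theta}$ are pairwise disjoint, apart from the symmetry $z\leftrightarrow z'$ (Theorem 7.1).

For $\theta=1$, formula (0.1) is the constant of [BO1]. We do not evaluate the averages in 3) in terms of special functions, as [O1] and [BO2] do for integral $\theta$.

The method is to run Kerov's growth process in continuous time and to regard $w_{ij}$ as the amount of work needed to add the box $(i,j)$. Work is done at total speed 1, so time can be read off from the array. Embedding into continuous time and the use of exponential clocks are classical in the theory of urns [AK, D]. The comparison in Lemma 1.2 is the usual one for attractive particle systems. The idea of deleting rows at the cost of shifting $z,z'$, used in §5, goes back to [BO2] for integral $\theta$. A related description of Palm measures for $\theta=1$ is in [BuO]. An argument of Kakutani type was used for disjointness at $\theta=1$ in [KOV].

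The paper is organized as follows. §1 contains the construction, and §2 the support theorem. The main estimates are in §3. They are applied to the rate of decay in §4. In §5 we turn to the correlation functions, in §6 to the tail process, and in §7 to disjointness.

## §1. The z-measures and the growth process

**The z-measures.** The *content* of a box $s=(i,j)$ is $c(s)=j-1-\theta(i-1)$. Set
$$Q(c)=(z+c)(z'+c),\qquad t=zz'/\theta,\qquad a=(z+z')/2 .$$
We assume throughout that $Q(c(s))>0$ for every box; this is nondegeneracy. By [BO2, Proposition 1.2] there are two possibilities:

- $z'=\bar z$ and $-z$ is not a content;
- $\theta$ is rational and $z,z'$ lie in one open interval between neighboring points of $\mathbb Z+\theta\mathbb Z$.

Let $\mathbb L$ be the closure of $\mathbb Z+\theta\mathbb Z$, and let $\nu$ be its Haar measure with $\nu([0,1))=1$. We call the parameters *regular* if $\inf_{\mathbb L}Q>0$. The only other case is that of irrational $\theta$ and real $z=z'$, which we call *resonant*. Put
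$$\mathfrak m=\theta\int_{\mathbb L}\frac{d\nu}{Q},\qquad \mathfrak v=\theta^2\int_{\mathbb L}\frac{d\nu}{Q^2}.$$
For $\theta=p/q$ we have $\mathbb L=q^{-1}\mathbb Z$, and the partial fraction expansion of the cotangent gives (0.1). For irrational $\theta$ we have $\mathbb L=\mathbb R$, and (0.1) is an elementary integral.

On Young diagrams with $n$ boxes, the z-measure is
$$M^{(n)}(\lambda)=\frac{n!}{(t)_n}\prod_{s\in\lambda}\frac{Q(c(s))}{(\operatorname{arm}s+\theta\operatorname{leg}s+1)(\operatorname{arm}s+\theta\operatorname{leg}s+\theta)} .$$
We use three known facts.

(A) [Ke, O2] There are numbers $\pi_s(\lambda)>0$, indexed by the boxes addable to $\lambda$, such that
$$G_\lambda(u):=\frac1u\prod_{s\in\lambda}\frac{(u-c(s))(u-c(s)-1+\theta)}{(u-c(s)-1)(u-c(s)+\theta)}=\sum_s\frac{\pi_s(\lambda)}{u-c(s)} .\tag{1.1}$$
They satisfy
$$\sum\pi_s=1,\qquad\sum\pi_s\,c(s)=0,\qquad\sum\pi_s\,c(s)^2=\theta|\lambda|.\tag{1.2}$$
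We put $\pi_s(\lambda)=0$ when $s$ is not addable.

(B) [Ke, O2] Consider the Markov chain $\lambda^{(n)}$ that starts at $\varnothing$ and adds $s$ to $\lambda$ with probability $Q(c(s))\pi_s(\lambda)/(zz'+\theta|\lambda|)$. Its marginals are $M^{(n)}$, and its backward transition probabilities depend only on $\theta$.

(C) [KOO] The row and column lengths of $\lambda^{(n)}$, divided by $n$, converge almost surely to the coordinates of a point $\omega\in\Omega$. The law of $\omega$ is $P$. The conditional law of the chain given $\omega$ depends only on $\theta$ and $\omega$. (This is the boundary theorem of [KOO] combined with reversed martingale convergence.) Up to factors depending only on $\lambda$ and $\theta$, the numbers $M^{(n)}(\lambda)$ are the $P$-integrals of functions that span a dense subspace of $C(\Omega)$. In particular, $P$ is weakly continuous in $z,z'$.

Transposition of diagrams exchanges $\alpha$ with $\beta$ and replaces $(z,z',\theta)$ by $(-z/\theta,-z'/\theta,1/\theta)$. It preserves $t$, the numbers $\pi_s$, and the ratios $\theta/Q(c(s))$.

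**The growth process.** Give each box the *load* $w(s)=\theta\zeta(s)/Q(c(s))$, where the $\zeta(s)$ are independent standard exponentials. Define a growing diagram $\Lambda(\tau)$, with $\Lambda(0)=\varnothing$, by the following rule.

*At time $\tau$, each box $s$ receives work at speed $\pi_s(\Lambda(\tau))$. It joins the diagram at the moment $T(s)$ when the work it has received equals $w(s)$.*

By (1.2), the total work done by time $\tau$ equals $\tau$.

Let $\mathcal F_\tau$ be the natural filtration. By lack of memory, $\Lambda$ is the Markov process in which $s$ is added at rate $Q(c(s))\pi_s/\theta$. At a stopping time, the residual loads of the absent boxes are independent and have their original laws. If we condition on the loads in some set of boxes, the other boxes are still added at the same rates.

**Proposition 1.1.** *Almost surely all $T(s)$ are finite, and the limits*
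$$W=\lim_{\tau\to\infty} e^{-\tau}|\Lambda(\tau)|,\qquad\tilde\alpha_i=\lim_{\tau\to\infty} e^{-\tau}\Lambda_i(\tau),\qquad\tilde\beta_j=\lim_{\tau\to\infty} e^{-\tau}\Lambda'_j(\tau)$$
*exist. The point $\omega=(\tilde\alpha/W,\tilde\beta/W)$ has law $P$. The variable $W$ is independent of $\omega$ and has the gamma distribution with parameter $t$. Moreover, with $\xi=1-e^{-\tau}$,*
$$\mathbb P(\Lambda(\tau)=\lambda)=(1-\xi)^t\,\xi^n\,\frac{(t)_n}{n!}\,M^{(n)}(\lambda),\qquad n=|\lambda|.\tag{1.3}$$

*Proof.* By (1.2) the total jump rate is $|\lambda|+t$. Hence the jump chain is the chain of (B), and it is independent of the process $|\Lambda(\tau)|$. The latter is a Yule process with immigration. It does not explode, its marginals are negative binomial, and $e^{-\tau}|\Lambda(\tau)|$ has a gamma limit. Now apply (C).

Until the box $(k,l)$ joins, all work goes to the first $k$ rows and the first $l$ columns. Their total load has finite mean, so $T(k,l)<\infty$. ∎

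The law $\tilde P$ of $(\tilde\alpha,\tilde\beta)$ is the *lifted* z-measure.

**Lemma 1.2.** *Let two diagrams $\mu^1,\mu^2$ grow from the same state with the same loads. Suppose that, for some function $h(\tau)\ge0$, each box $s$ receives work at speed at most $h\,\pi_s(\mu^1)$ in the first diagram and at least $h\,\pi_s(\mu^2)$ in the second. Then $\mu^1\subset\mu^2$ at all times.*

*Proof.* Let $s\neq s'$ be addable to the same diagram and put $v=c(s)-c(s')$, so that $|v|\ge1+\theta$. By (1.1), adding $s'$ multiplies $\pi_s$ by
$$1+\frac{\theta}{(v-1)(v+\theta)}>1 .$$
Thus $\pi_s(\lambda)$ increases with $\lambda$ as long as $s$ remains addable.

Suppose $s$ is the first box to join $\mu^1$ without belonging to $\mu^2$. At every earlier moment when $s$ was addable to $\mu^1$, it was addable to $\mu^2$ and received work there at least as fast. So it has received its full load in $\mu^2$, a contradiction. ∎

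**Quadrants.** For $k,l\ge1$ let $V(k,l)=\{(i,j):i>k,\ j>l\}$. Its corner box has content $c_*=l-\theta k$. Suppose $\lambda$ contains the box $(k,l)$. Regard $\mu=\lambda\cap V(k,l)$ as a Young diagram, and put
$$x_i=\lambda_i-\theta(i-1),\qquad y_j=j-1-\theta\lambda'_j,\qquad f(u)=\sum_{i\le k}\frac\theta{x_i-u}+\sum_{j\le l}\frac1{u-y_j}.$$

**Lemma 1.3.** (i) *If $s\in V(k,l)$ is addable to $\mu$ and $u=c(s)$, then $\pi_s(\lambda)=A(u)\pi_s(\mu)$, where*
$$\max(0,1-f(u))\le A(u)\le\frac1{1+f(u)}.$$

(ii) *We have* $\displaystyle\sum_{s\notin V(k,l)}\pi_s(\lambda)\ge\frac{f(c_*)}{1+f(c_*)}$.

*Proof.* We claim that
$$G_\lambda(u)=A(u)\,G_\mu(u-c_*),\qquad A(u)=\prod_{i\le k}\Big(1-\frac\theta{x_i-u}\Big)\prod_{j\le l}\Big(1-\frac1{u-y_j}\Big).$$
For the $k\times l$ rectangle, both sides equal $(u-c_*)/((u-l)(u+\theta k))$. Adding a box multiplies both sides by the same factor. This proves the claim.

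For $u=c(s)$ as in (i), we have $x_i-u\ge\theta$ and $u-y_j\ge1$. So every factor of $A(u)$ lies in $[0,1)$, and taking residues gives (i).

On the interval $(y_l,x_k)$ the Cauchy–Schwarz inequality gives $2f'^2\le ff''$. Hence $1/(1+f)$ is concave there. Under the weights $\pi_s(\mu)$ the content $c(s)$ has mean $c_*$. Jensen's inequality therefore gives $\sum_{s\in V(k,l)}\pi_s(\lambda)\le1/(1+f(c_*))$. ∎

## §2. The support

Put
$$N(k,l)=W-\sum_{i\le k}\tilde\alpha_i-\sum_{j\le l}\tilde\beta_j=\lim_{\tau\to\infty} e^{-\tau}|\Lambda(\tau)\cap V(k,l)|.$$

**Lemma 2.1.** *Let $\rho$ be a finite stopping time, and let $k,l$ be $\mathcal F_\rho$-measurable. If $\Lambda(\rho)\cap V(k,l)$ is empty, then*
$$\mathbb E\big[e^\rho N(k,l)\mid\mathcal F_\rho\big]\le Q(l-\theta k)/\theta .$$

*Proof.* Let $\mu=\Lambda\cap V(k,l)$. By Lemma 1.3(i) and (1.2), $|\mu|$ increases at rate at most
$$\theta^{-1}\sum_sQ(c(s))\pi_s(\mu)=|\mu|+Q(c_*)/\theta .$$
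Before the box $(k,l)$ joins, the rate is zero. Hence $e^{-\tau}(|\mu|+Q(c_*)/\theta)$ is a nonnegative supermartingale, and Fatou's lemma applies. ∎

**Theorem 2.2.** *Every nondegenerate z-measure is concentrated on the face $\gamma=0$.*

*Proof.* Take $l=\lceil\theta k\rceil$ and $\rho=T(k,l)$. Since $W\gamma\le N(k,l)$, we get
$$\mathbb E\big[e^{T(k,l)}W\gamma\big]\le\max_{[0,1]}Q/\theta .$$
As $k\to\infty$, the times $T(k,l)$ increase to infinity. Hence $W\gamma=0$ almost surely. ∎

## §3. Escape of rows and columns

We follow the process along a staircase of boxes with bounded contents. Set
$$l_k=\lceil\theta k-\theta/2-a\rceil,\qquad c_k=l_k-\theta k,\qquad\text{so that}\quad -\theta/2\le a+c_k<1-\theta/2 .$$
Let $k_0$ be the least $k\ge2$ with $l_k\ge2$. For $k\ge k_0$ we use the following notation.

- $V_k=V(k,l_k)$, and $H_k$ is its complement.
- $s_k=(k+1,l_k+1)$ is the corner of $V_k$. It has content $c_k$.
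- $T_k=T(k,l_k)$, and $D_k$ is the total load of $H_k$.
- For $\tau\ge T_k$, $f_k(\tau)$ is the value $f(c_k)$ computed for $\Lambda(\tau)$ and $V_k$.
- $u_k(\tau)$ is the work that remains to be done in $H_k$ at time $\tau$.
- $K(\tau)=\max\{k\ge k_0:T_k\le\tau\}$. For $\tau<T_{k_0}$ we put $K(\tau)=k_0-1$, and we put $f_{k_0-1}=0$.

No work goes to $V_k$ before $T_k$. Therefore
$$D_k=T_k+u_k(T_k),\qquad D_k\le\tau+u_k(\tau)\quad\text{for all }\tau\ge0.\tag{3.1}$$

The letters $C$ and $\eta$ denote positive constants that may change from line to line. In the regular case they depend only on $\theta$, $z-z'$, $\inf_{\mathbb L}Q$ and an upper bound for $|a|$. They can then be chosen the same for all the pairs $(z+c_p,z'+c_p)$.

Since the contents along the staircase are bounded, we have $w(s_k)\ge\eta\zeta(s_k)$. For the same reason $K(\tau)$ jumps, by 1, at rate at most $C$. Its increments are thus dominated by those of a Poisson process.

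Outside the $k\times l_k$ rectangle, $H_k$ consists of a horizontal wing $\{i\le k,\ j>l_k\}$ and a vertical wing $\{i>k,\ j\le l_k\}$. For a box $s$ in a wing put $d=|c(s)-c_k|$. Then $d\ge\min(1,\theta)$, and the choice of $l_k$ gives $|a+c(s)|\ge\theta/2$. Hence, also in the resonant case,
$$Q(c(s))\ge\eta d^2,\qquad|Q(c(s))-d^2|\le Cd.\tag{3.2}$$
Put $\delta_s=\theta/(d(d+1))$ in the horizontal wing and $\delta_s=\theta/(d(d+\theta))$ in the vertical wing. By telescoping,
$$f_k(\tau)=\sum_{s\in H_k\setminus\Lambda(\tau)}\delta_s .$$
In particular, $f_k$ is nonincreasing.

**Lemma 3.1.** *Let $\rho$ be a finite stopping time, and let $k$ be $\mathcal F_\rho$-measurable with $T_k\le\rho$. Put $\varphi=f_k(\rho)$ and $B=\sup_{r\ge0}e^rf_k(\rho+r)$. Conditionally on $\mathcal F_\rho$:*

(i) $\mathbb E\big[e^{f_k(\rho+r)}-1\big]\le e^{-\eta r}(e^\varphi-1)$ *for* $r\ge0$;

(ii) $\mathbb P(B>y)\le Ce^{\varphi/2}y^{-\eta}$ *for* $y>0$;

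(iii) $\mathbb E\,e^{\eta u_k(\rho)}\le e^{\varphi/2}$.

*For $\rho=T_k$, claims* (i) *and* (ii) *remain true if we also condition on the loads in $V_k$.*

*Proof.* Write $f=f_k$, and let $\mathcal A$ be the generator. Only boxes of $H_k$ change $f$, so what follows is unaffected by conditioning on the loads in $V_k$.

For an addable box of a wing, $1/d\le Cf$. Hence $\delta_s\le C\min(1,f^2)$, and (3.2) gives $Q(c(s))\delta_s/\theta\ge\max(\eta,1-Cf)$. By Lemma 1.3(ii),
$$\mathcal Af\le-\max(\eta,1-Cf)\,\frac f{1+f}.\tag{3.3}$$
The jumps of $f$ are bounded, so $\mathcal Ae^f\le\eta e^f\mathcal Af\le-\eta(e^f-1)$. This proves (i).

By (3.3) there are $C_1$ and $f_*>0$, with $C_1f_*\le1/6$, such that for $f\le f_*$ we have $\mathcal Af\le-f(1-C_1f)$ and $\delta_s\le f/2$. In this range
$$\mathcal A(f+4C_1f^2)\le-f(1-C_1f)(1+6C_1f)\le-(f+4C_1f^2).$$
Let $\rho'$ be the first time, not earlier than $\rho$, at which $f\le f_*$. From then on $e^\tau(f+4C_1f^2)$ is a supermartingale. Hence
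$$\mathbb P\Big(\sup_r e^rf(\rho'+r)>\sqrt y\Big)\le C/\sqrt y .$$
By (i), $\mathbb P(\rho'-\rho>\frac12\log y)\le Ce^\varphi y^{-\eta}$ for $y\ge1$. Outside these two events, $B\le y$ provided that $\varphi\le\sqrt y$. Thus $\mathbb P(B>y)\le Ce^\varphi y^{-\eta}$. A probability does not exceed its square root, so (ii) follows.

Finally, $u_k(\rho)$ is a sum of independent exponentials with means $\theta/Q(c(s))\le C\delta_s$. These means are bounded and their sum is at most $C\varphi$. This gives (iii). ∎

A priori, $f_k(T_k)$ could be as large as a multiple of $\log k$. The next lemma shows that it stays bounded.

**Lemma 3.2.** (i) *If $\rho$ is a finite stopping time and $K=K(\rho)\ge k_0$, then for all $n\ge1$*
$$\mathbb E\big[e^{f_{K+n}(T_{K+n})}\mid\mathcal F_\rho\big]\le Ce^{f_K(\rho)}.$$
*In particular, $\sup_k\mathbb E\,e^{f_k(T_k)}\le C$.*

(ii) $\sup_\tau\mathbb E\,e^{f_{K(\tau)}(\tau)/2}\le C$.

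*Proof.* For $\tau\ge T_k$ we have $x_i-c_k\ge\theta(k-i+1)$ and $c_k-y_j\ge l_k-j+1$. Also $|c_k-c_{k'}|<1$. So for $k'\le k$, the terms common to $f_k$ and $f_{k'}$ differ in total by at most $C$. The other terms of $f_k$ are bounded by two harmonic sums. Hence
$$f_k(\tau)\le f_{k'}(\tau)+C+2\log(1+k-k'),\qquad k_0-1\le k'\le k.\tag{3.4}$$

(i) The boxes $s_p$ with $k-m\le p\le k-\lceil1/\theta\rceil$ lie in $V_{k-m}$ and in the $k\times l_k$ rectangle. Hence $T_k\ge T_{k-m}+Y$, where $Y$ is their total load. This variable is independent of $\mathcal F_{T_{k-m}}$, and $\mathbb Ee^{-\eta Y}\le Ce^{-\eta' m}$ for some $\eta'>0$. Apply Lemma 3.1(i) with $r=Y$, conditioning on the loads in $V_{k-m}$. Together with (3.4), this gives
$$\mathbb E\big[e^{f_k(T_k)}\mid\mathcal F_{T_{k-m}}\big]\le Cm^2\big(1+e^{-\eta' m}e^{f_{k-m}(T_{k-m})}\big).$$
Fix $m$ with $Cm^2e^{-\eta'm}\le\frac12$. For $n\le m$ the claim follows from (3.4), and for larger $n$ it follows by induction. The last assertion is the case $\rho=T_{k_0}$, since $f_{k_0}\le C$.

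(ii) Write $Z(\tau)=e^{f_{K(\tau)}(\tau)/2}$ and $K'=K(\tau-r)$. By (3.4),
$$Z(\tau)\le C\,(1+K(\tau)-K')\,e^{f_{K'}(\tau)/2}.$$
The conditional Cauchy–Schwarz inequality, the Poisson bound and Lemma 3.1(i) give
$$\mathbb E[Z(\tau)\mid\mathcal F_{\tau-r}]\le C(1+r)\big(1+e^{-\eta r/2}Z(\tau-r)\big).$$
Also $\mathbb EZ(\tau)\le C(1+r)$ for $\tau\le r$. Fix a large $r$ and iterate. ∎

We say that a family of random variables has *uniformly exponential tails* if each member $X$ satisfies $\mathbb P(|X|>r)\le Ce^{-\eta r}$. This property is preserved by adding two families.

Directly from the definitions, the variable $B$ of Lemma 3.1 satisfies
$$\frac\theta{\tilde\alpha_k}+\frac1{\theta\tilde\beta_{l_k}}\le e^\rho B.\tag{3.5}$$

**Lemma 3.3.** *Let $\tau,r\ge0$ and $K_\pm=K(\tau\pm r)$. Outside an event of probability $Ce^{-\eta r}$, the following hold:*

- *if $K_-\ge k_0$, then $\tilde\alpha_i,\tilde\beta_j>e^{-\tau}$ for $i\le K_-$ and $j\le l_{K_-}$;*
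- *$\tilde\alpha_i,\tilde\beta_j<e^{-\tau}$ for $i>K_+$ and $j>l_{K_++1}$.*

*The numbers of lifted coordinates in the intervals $[e^{-\tau-1},e^{-\tau}]$, $\tau\in\mathbb R$, have uniformly exponential tails.*

*Proof.* The first claim follows from (3.5) with $\rho=\tau-r$ and from Lemmas 3.1(ii) and 3.2(ii). The second follows from Lemma 2.1, because $V(K_+,l_{K_++1})$ is empty at time $\tau+r$.

For $\tau\ge0$, outside an event of probability $Ce^{-\eta r}$, the number of coordinates in the interval is therefore at most $C(1+K(\tau+1+r)-K(\tau-r))$. The Poisson bound finishes this case. For $\tau<0$ the number is at most $eW$. ∎

## §4. The rate of decay

Let $S_k$ be the total load of the first $k$ rows, and $S'_k$ that of the first $k$ columns.

**Theorem 4.1.** *For all nondegenerate parameters, the random variables*
$$\log\frac1{\alpha_k}-S_k-\log k,\qquad\log\frac1{\beta_k}-S'_k-\log k\qquad(k\ge1)$$
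*have uniformly exponential tails. In particular, they are almost surely $O(\log k)$.*

*Proof.* Let $k\ge k_0$. At time $T_k$ the quadrants $V(k-1,l_k)$ and $V(k,l_k-1)$ are empty. By Lemma 2.1,
$$\mathbb E\big[e^{T_k}\tilde\alpha_k\big]\le C,\qquad\mathbb E\big[e^{T_k}\tilde\beta_{l_k}\big]\le C .$$
Lower bounds for $\tilde\alpha_k$ and $\tilde\beta_{l_k}$ come from (3.5) with $\rho=T_k$ and from Lemmas 3.1(ii) and 3.2(i). The difference $D_k-T_k=u_k(T_k)$ is controlled by Lemmas 3.1(iii) and 3.2(i). Thus
$$D_k-T_k,\quad\log\tilde\alpha_k+D_k,\quad\log\tilde\beta_{l_k}+D_k\quad\text{have uniformly exponential tails.}\tag{4.1}$$

Next, $D_k-S_k$ is the load of the vertical wing. By (3.2) its mean is
$$\sum_s\big(\delta_s+O(d^{-3})\big)=\sum_{j\le l_k}\frac1{l_k-j+1}+O(1)=\log k+O(1).$$
It is a sum of independent exponentials, and the squares of their means have a bounded sum. So $D_k-S_k-\log k$ has uniformly exponential tails.

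The variable $\log W$ also has exponential tails. This proves the claim for $\alpha_k$ with $k\ge k_0$. For $k<k_0$ use $\alpha_{k_0}\le\alpha_k\le1$. The claim for $\beta_k$ follows by transposition, and the last claim by the Borel–Cantelli lemma. ∎

**Corollary 4.2.** *Almost surely, $\alpha_k^{1/k}\to e^{-\mathfrak m}$ and $\beta_k^{1/k}\to e^{-\mathfrak m/\theta}$. In the regular case put*
$$m_k=\sum_{i=0}^{k-1}\sum_{n\in\mathbb Z}\frac\theta{Q(n-\theta i)} .$$
*Then $m_k\sim\mathfrak mk$, with $m_k=\mathfrak mk+O(1)$ for rational $\theta$, and*
$$\frac{\log(1/\alpha_k)-m_k}{\sqrt{\mathfrak vk}}$$
*converges in law to a standard normal variable. The same holds for $\beta_k$ with the transposed parameters, whose constants are $\mathfrak m/\theta$ and $\mathfrak v/\theta$.*

*Proof.* Consider the regular case. The loads of the rows are independent and have uniformly exponential tails. The mean load of row $i+1$ is
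$$\sum_{n\in\mathbb Z}\frac\theta{Q(n-\theta i)}-\frac1{i+1}+O\big((i+1)^{-2}\big).$$
Hence $\mathbb ES_k+\log k=m_k+O(1)$.

The points $-\theta i$ are equidistributed in $\mathbb L/\mathbb Z$, uniformly in the starting index. Therefore
$$m_{k+n}-m_k=\mathfrak mn+o(n)\quad\text{uniformly in }k,\tag{4.2}$$
and likewise $\operatorname{Var}S_k\sim\mathfrak vk$. For rational $\theta$ the summands of $m_k$ are periodic in $i$. The strong law and Lyapunov's theorem apply to $S_k$, and Theorem 4.1 transfers them to $\alpha_k$.

In the resonant case, replacing $(z,z)$ by $(z+ib,z-ib)$ with $b>0$ decreases every load. Hence $\liminf S_k/k\ge\pi\theta/b$ for every $b$. ∎

*Remark 4.3.* Let $z=a+ib$ with $b>0$, and $\theta=p/q$. Then (0.1) reads
$$\mathfrak m=\frac{\pi\theta}b\cdot\frac{\sinh2\pi qb}{\cosh2\pi qb-\cos2\pi qa}.$$
So, as a function of $\theta$, the rate is continuous at the irrational points and in general discontinuous at the rational ones.

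## §5. The density function

By Theorem 2.2, a lifted point $\omega$ is determined by its coordinates. In this section we drop the tildes on them. Let $P^{(c)}$ and $\tilde P^{(c)}$ be the measures with parameters $(z+c,z'+c,\theta)$. For $c=-n\theta$ these parameters are again nondegenerate. Put
$$\mathcal E(\omega;x)=\prod_i\Big|1-\frac{\alpha_i}x\Big|^{2\theta}\prod_j\Big(1+\frac{\theta\beta_j}x\Big)^{-2},\qquad A_n=\prod_{i=0}^{n-1}\frac{\Gamma(\theta)}{\Gamma(z-i\theta)\Gamma(z'-i\theta)} .$$

**Theorem 5.1.** *For every measurable $\Psi\ge0$,*
$$\int\sum_i\Psi(\alpha_i,\omega\setminus\alpha_i)\,\tilde P(d\omega)=A_1\int_0^\infty x^{z+z'-\theta-1}e^{-x}\int\mathcal E(\omega;x)\Psi(x,\omega)\,\tilde P^{(-\theta)}(d\omega)\,dx.\tag{5.1}$$
*Consequently, the correlation functions of the lifted $\alpha$-coordinates are*
$$\tilde\rho_n(x_1,\dots,x_n)=\int R_n(x;\omega)\,\tilde P^{(-n\theta)}(d\omega),$$
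*where*
$$R_n(x;\omega)=A_n\prod_{i<j}|x_i-x_j|^{2\theta}\prod_{i=1}^nx_i^{z+z'-(2n-1)\theta-1}e^{-x_i}\mathcal E(\omega;x_i).$$
*With $t_1=(z-\theta)(z'-\theta)/\theta$, the density function of the $\alpha$-coordinates under $P$ is*
$$\rho_1(u)=\frac{A_1\Gamma(t)}{\Gamma(t_1)}\,u^{z+z'-\theta-1}(1-u)^{t_1-1}\int\mathcal E\Big(\omega;\frac u{1-u}\Big)P^{(-\theta)}(d\omega),\qquad0<u<1.\tag{5.2}$$

Transposition gives the corresponding formulas for the $\beta$-coordinates. Iterating the two versions of (5.1) gives the mixed correlation functions.

*Proof.* Let $\epsilon=e^{-\tau}=1-\xi$, and let $\Lambda^-$ be the growth process with parameters $(z-\theta,z'-\theta)$. Note that $t-t_1=z+z'-\theta$. Write $\lambda=(m,\mu)$, where $m\ge\mu_1$ is the first row. Separating this row in (1.3) gives
$$\mathbb P(\Lambda(\tau)=\lambda)=\epsilon^{z+z'-\theta}\,\xi^m\,\frac{(z)_m(z')_m}{m!\,(\theta)_m}\,\mathcal E_m(\mu)\;\mathbb P(\Lambda^-(\tau)=\mu),\tag{5.3}$$
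where
$$\mathcal E_m(\mu)=\prod_{s\in\mu}\Big(1+\frac\theta{m-c(s)}\Big)^{-1}\Big(1+\frac\theta{m-1+\theta-c(s)}\Big)^{-1}\le1 .$$
Indeed, the hook factors of the first row are $m-j+1+\theta\mu'_j$ and $m-j+\theta+\theta\mu'_j$, and the product above telescopes down each column of $\mu$.

Take $\mu=\Lambda^-(\tau)$, and let $\omega$ be its lifted limit. Since $\gamma=0$, the measures $\epsilon\sum_{s\in\mu}\delta_{\epsilon c(s)}$ converge almost surely to
$$\sum_i\operatorname{Leb}[0,\alpha_i]+\theta^{-1}\sum_j\operatorname{Leb}[-\theta\beta_j,0].$$
Hence $\mathcal E_m(\mu)\to\mathcal E(\omega;x)$ whenever $\epsilon m\to x>\alpha_1(\omega)$. The factor in front of $\mathcal E_m(\mu)$ in (5.3) is asymptotic to $\epsilon A_1x^{z+z'-\theta-1}e^{-x}$, locally uniformly in $x>0$.

Test (5.3) against a bounded continuous function of $\epsilon m$ and of finitely many rescaled rows and columns of $\mu$, with compact support in $\epsilon m>0$. The sum over $m$ is a Riemann sum, and $\mathcal E_m\le1$ allows dominated convergence. Since $\alpha_1>0$ almost surely, the pair $(\alpha_1,\omega\setminus\alpha_1)$ has law
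$$R_1(x;\omega)\,\mathbf 1_{x>\alpha_1(\omega)}\,dx\,\tilde P^{(-\theta)}(d\omega).$$
By iteration, the first $n$ coordinates $\alpha_i$ and the remainder have the joint law
$$R_n(x;\omega)\,\mathbf 1_{x_1>\dots>x_n>\alpha_1(\omega)}\,dx\,\tilde P^{(-n\theta)}(d\omega).\tag{5.4}$$

Compare (5.4) with the same formula for $n-1$ and $(z-\theta,z'-\theta)$, written in the variables $x_1,\dots,x_{n-1}$. The ratio of the two densities is $R_1(x_n;\omega\cup\{x_1,\dots,x_{n-1}\})$. So the pair $(\alpha_n,\omega\setminus\alpha_n)$ has law
$$R_1(x;\omega)\,\mathbf 1_{\alpha_{n-1}(\omega)>x>\alpha_n(\omega)}\,dx\,\tilde P^{(-\theta)}(d\omega).$$
Summing over $n$ gives (5.1), and iterating (5.1) gives $\tilde\rho_n$.

For (5.2), let $\Psi$ depend only on $u=x/(x+y)$, where $y$ is the total mass of $\omega$. Under $\tilde P^{(-\theta)}$ this mass is a gamma variable with parameter $t_1$, independent of $\omega/y$. Integrating out $x+y$ gives (5.2). ∎

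**Corollary 5.2.** *For all $k,l$, the law of $(\alpha_1,\dots,\alpha_k,\beta_1,\dots,\beta_l)$ under $P$ is absolutely continuous. In particular, the coordinates are almost surely pairwise distinct.*

*Proof.* Apply (5.4) with $n=k$, and then apply its transposed version with $n=l$ to the remainder. It follows that the $k+l$ lifted coordinates and the remaining mass have a joint density. Now divide by the total mass. ∎

## §6. The tail process

Let $\Xi_\tau$ be the configuration on two copies of $\mathbb R$ formed by the points $\log(1/\tilde\alpha_i)-\tau$ and $\log(1/\tilde\beta_j)-\tau$. Define $\Xi^\circ_\tau$ in the same way from $\alpha_i$ and $\beta_j$.

**Theorem 6.1.** *As $\tau\to\infty$, both $\Xi_\tau$ and $\Xi^\circ_\tau$ converge in law, together with all their correlation measures, to one stationary point process. Its intensities on the two lines are $1/\mathfrak m$ and $\theta/\mathfrak m$. Moreover, for the continuous version of $\tilde\rho_1$,*
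$$\lim_{x\to0}x\tilde\rho_1(x)=1/\mathfrak m .$$
*In the resonant case the limit process is empty. In the regular case it does not change when $(z,z')$ is replaced by $(z+c,z'+c)$ with $c\in\mathbb L$. In particular, for irrational $\theta$ it depends only on $\theta$ and $|\operatorname{Im}z|$.*

The proof uses two lemmas. The first says that a heavy corner box makes the process forget its past.

Let $\Lambda^{[k]}$ be the growth process built from the loads in $V_k$ alone. It has parameters $(z+c_k,z'+c_k)$, and its staircase consists of the same boxes as that of $\Lambda$. We mark the objects attached to it by the superscript $[k]$. Put
$$\Delta_k=\sup_{i\ge1}\max\Big\{\big|\log\tilde\alpha_{k+i}+D_k-\log\tilde\alpha^{[k]}_i\big|,\ \big|\log\tilde\beta_{l_k+i}+D_k-\log\tilde\beta^{[k]}_i\big|\Big\}.$$

**Lemma 6.2.** *In the regular case, for $\epsilon>0$ and $L\ge0$,*
$$\mathbb P\big(\zeta(s_k)>L,\ \Delta_k>\epsilon\mid\mathcal F_{T_k}\big)\le C_\epsilon\,e^{f_k(T_k)}\,e^{-(1+\eta)L}.$$

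*Proof.* Write $w=w(s_k)$, $\sigma=T(s_k)$ and $\mu=\Lambda\cap V_k$. At time $\sigma$, no box of $V_k$ other than $s_k$ has received any work. Hence
$$\sigma=w+D_k-u_k(\sigma),\qquad\sigma\ge T_k+w,$$
and $\mu(\sigma+r)$ and $\Lambda^{[k]}(w+r)$ start at $r=0$ from the same state.

Let $b(r)$ be the maximum of $1-A(c(s))$ over the boxes addable to $\mu(\sigma+r)$, with $A$ as in Lemma 1.3. Put $I=\int_0^\infty b(r)\,dr$. Lemma 1.2 gives
$$\Lambda^{[k]}\Big(w+r-\int_0^rb\Big)\subset\mu(\sigma+r)\subset\Lambda^{[k]}(w+r).\tag{6.1}$$
At time $\sigma+r$, work goes to $H_k$ at speed at most $b(r)$. All the work in $H_k$ is eventually done, so $0\le u_k(\sigma)\le I$. Letting $r\to\infty$ in (6.1), we obtain $\Delta_k\le I$.

It remains to bound $I$. Let $B$ be as in Lemma 3.1 with $\rho=T_k$, and let $B'=\sup_re^{-r}|\Lambda^{[k]}(w+r)|$. Then
$$f_k(\sigma+r)\le Be^{-w-r}.$$
So $x_k-c_k$ and $c_k-y_{l_k}$ are at least $\eta e^{w+r}/B$. On the other hand, by (6.1), the contents $u$ of the boxes addable to $\mu(\sigma+r)$ satisfy $|u-c_k|\le CB'e^r$.

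Suppose that $CBB'\le e^w$ for a suitable $C$. Then $|u-c_k|$ is at most half of each of those two distances, and so $1-A(u)\le f(u)\le2f_k(\sigma+r)$. Hence $I\le2Be^{-w}$.

The variable $B'$ is independent of $w$ and of $\mathcal F_{T_k}$, and $\mathbb P(B'>y)\le C/y$ by Doob's inequality. The bound of Lemma 3.1(ii) for $B$ holds conditionally on $w$. Taking both thresholds of order $e^{w/2}$, we get
$$\mathbb P(\Delta_k>\epsilon\mid\mathcal F_{T_k},w)\le C_\epsilon e^{f_k(T_k)}e^{-\eta w}.$$
Finally, $w\ge\eta\zeta(s_k)$ and $\mathbb P(\zeta(s_k)>L)=e^{-L}$. ∎

The second lemma is a renewal theorem for the sequence $D_k$. Let
$$\mathcal C=\{c\in\mathbb L:-\theta/2\le a+c<1-\theta/2\}.$$
The points $c_k$ lie in $\mathcal C$ and are equidistributed there with respect to $\nu$, uniformly in the starting index. The increments $X_k=D_{k+1}-D_k$ are independent, and $X_k\ge w(s_k)\ge\eta\zeta(s_k)$.

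In the regular case the $X_k$ have uniformly exponential tails. Both $c_{k+1}$ and the law of $X_k$ are then piecewise continuous functions of $c_k$.

**Lemma 6.3.** *Let $p_k$ be the density of $D_k$. The function $\sum_{k\ge k_0}p_k$ is bounded. For every bounded piecewise continuous function $\phi$ on $\mathcal C$,*
$$\lim_{\tau\to\infty}\sum_{k\ge k_0}\phi(c_k)p_k(\tau)=\ell:=\frac1{\mathfrak m}\int_{\mathcal C}\phi\,d\nu .$$

*Proof.* Put $U_k=\sum_{n>k}\phi(c_n)\operatorname{Law}(D_n-D_k)$. We claim that for every $\epsilon>0$, all $k$, and all intervals $I\subset[0,\infty)$,
$$\big|U_k(I)-\ell|I|\big|\le\epsilon|I|+C_\epsilon.\tag{6.2}$$

Consider the regular case. By §4, $\mathbb ED_k=m_k+O(1)$. So (4.2) and Chebyshev's inequality give $(D_{k+n}-D_k)/n\to\mathfrak m$ in probability, uniformly in $k$. Since $X_n\ge\eta\zeta(s_n)$, the number of points $D_n-D_k$ in any interval of length $y\ge1$ has second moment $O(y^2)$. Together with equidistribution, this proves (6.2) for $I=[0,y]$.

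For a general interval, restart the sequence when it first passes the left end of $I$. The overshoot has bounded mean, by the bound on the number of points in unit intervals and the exponential tails of the $X_n$. This gives (6.2).

In the resonant case $\ell=0$, and only an upper bound for $\phi\equiv1$ is needed. It follows by restarting in the same way and comparing with the smaller loads for $(z+ib,z-ib)$, with $b$ small.

The density $p_k$ is log-concave, because $D_k$ is a sum of independent exponentials. Hence its superlevel sets are intervals, and $\|p_k\|_\infty\le(\operatorname{Var}D_k)^{-1/2}\to0$. Integrating (6.2) over the superlevel sets of $x\mapsto p_k(\tau-x)$ gives
$$\Big|\sum_{n>k}\phi(c_n)p_n(\tau)-\ell\,\mathbb P(D_k\le\tau)\Big|\le\epsilon+C_\epsilon\|p_k\|_\infty .$$
Taking $k=k_0$ and $\phi\equiv1$ proves boundedness. For the limit, let $\tau\to\infty$, then $k\to\infty$, and then $\epsilon\to0$. ∎

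*Proof of Theorem 6.1.* Let $F(\Xi)=\exp(-\sum_{x\in\Xi}\chi(x))$, where $\chi\ge0$ is a compactly supported Lipschitz function on the two lines. Put $g(\tau)=\mathbb EF(\Xi_\tau)$. In Steps 1–3 the parameters are regular.

*Step 1: restarting at a renewal time.* Let $g(r,c)$ be the analogue of $g(r)$ for the parameters $(z+c,z'+c)$. By (C), it is jointly continuous. Fix $R>0$, and put
$$\rho=\tau-R,\qquad J=\min\{k\ge k_0:D_k>\rho\}.$$
The event $\{J=k\}$ depends only on the loads in $H_k$. Therefore
$$\mathbb EF\big(\Xi^{[J]}_{\tau-D_J}\big)=\mathbb E\,g\big(R-(D_J-\rho),c_J\big).\tag{6.3}$$

For a bounded continuous function $\Psi$, define $\psi$ by $\psi(x,c_k)=\mathbb E[\Psi(X_k-x,c_{k+1});X_k>x]$. Then, as $\rho\to\infty$,
$$\mathbb E\,\Psi(D_J-\rho,c_J)=\int_0^\infty\sum_k\psi(x,c_k)\,p_k(\rho-x)\,dx+o(1).$$
The function $\psi$ is piecewise continuous in $c$ and is $O(e^{-\eta x})$. By Lemma 6.3 and dominated convergence, the right side tends to
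$$\frac1{\mathfrak m}\int_0^\infty\int_{\mathcal C}\psi(x,c)\,d\nu(c)\,dx .$$
Thus $D_J-\rho$ is tight, and (6.3) has a limit $g_R$ as $\tau\to\infty$. This limit depends on $z,z'$ only through the family of pairs $(z+c,z'+c)$, $c\in\mathcal C$. That family is unchanged by a shift from $\mathbb L$.

*Step 2: the restart changes little.* We show that
$$\lim_{R\to\infty}\limsup_{\tau\to\infty}\mathbb E\big|F(\Xi_\tau)-F\big(\Xi^{[J]}_{\tau-D_J}\big)\big|=0.\tag{6.4}$$
Fix $\epsilon\in(0,\frac12)$. Call an event *likely* if its probability is at least $1-O(\epsilon)$ for all large $\rho$.

By Lemmas 3.1(iii) and 3.2(ii) and the Poisson bound, we can choose $r,y,n$ so that, with $K=K(\rho-r)$, it is likely that
$$K\ge k_0,\qquad f_K(\rho-r)\le y,\qquad u_K(\rho-r)\le r,\qquad K(\rho)-K<n .$$
On this event (3.1) gives $D_K\le\rho<D_{K(\rho)+1}$. Hence $K<J\le K+n$.

Let $k_1$ be a common upper bound for the index $k_0$ of the shifted parameters. For $L>0$ put
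$$m=k_1+\lceil e^L\log(1/\epsilon)\rceil ,$$
and call an index $k$ *heavy* if $\zeta(s_k)>L$. Given $J$, the variables $\zeta(s_k)$ with $k\ge J$ are independent standard exponentials. So it is likely that some $k\in[J+k_1,J+m]$ is heavy.

By Lemmas 6.2 and 3.2(i), the probability that $K\ge k_0$, $f_K(\rho-r)\le y$, and $\Delta_k>\epsilon$ for some heavy $k\in(K,K+n+m]$ is at most
$$C_\epsilon e^y(n+m)e^{-(1+\eta)L}.$$
The same lemmas apply to the process $\Lambda^{[J]}$, conditionally on $J$, at the indices $k\in[J+k_1,J+m]$. They give the bound $C_\epsilon me^{-(1+\eta)L}$. Fix $L$ so large that both bounds are less than $\epsilon$.

Now compare both $\Lambda$ and $\Lambda^{[J]}$ with $\Lambda^{[k]}$, for a heavy $k\in[J+k_1,J+m]$. We find that it is likely that
$$\big|\log\tilde\alpha_{J+i}+D_J-\log\tilde\alpha_i^{[J]}\big|\le2\epsilon\quad\text{for all }i>m,$$
and that the same holds for the $\beta$-coordinates of the columns beyond $l_{J+m}$. So all points of $\Xi_\tau$ and $\Xi^{[J]}_{\tau-D_J}$ are matched within $2\epsilon$, except those of the rows up to $J+m$ and the columns up to $l_{J+m}$.

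None of the choices made so far involves $R$. Since $T_{J+m}\le D_{J+m}$ and $D_{J+m}-\rho$ is tight, for large $R$ it is likely that $K(\tau-R/2)\ge J+m$. By Lemma 3.3, it is then likely that the unmatched points of $\Xi_\tau$ lie to the left of $-R/4$. The same is true for $\Xi^{[J]}_{\tau-D_J}$, by (4.1) applied to $\Lambda^{[J]}$. For large $R$ these points are outside the support of $\chi$.

Hence, on a likely event, the difference in (6.4) is at most $C\epsilon$ times the number of points of $\Xi_\tau$ in a fixed compact set. This number has bounded mean by Lemma 3.3. This proves (6.4).

*Step 3: the limit.* By (6.3) and (6.4), $\limsup_\tau|g(\tau)-g_R|\to0$ as $R\to\infty$. Hence $g(\tau)$ converges, and its limit is $\lim_Rg_R$.

By Lemma 3.3 the family $\Xi_\tau$ is tight, and its counts in compact sets have bounded moments of all orders. So $\Xi_\tau$ converges in law, together with its correlation measures. The limit is stationary, because $\tau$ runs over the real numbers. The invariance under shifts from $\mathbb L$ was noted in Step 1.

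By Corollary 4.2, $\tau^{-1}\#\{i:\tilde\alpha_i\ge e^{-\tau}\}\to1/\mathfrak m$ almost surely. These ratios are bounded in $L^2$ for $\tau\ge1$, so their means converge too. Hence the intensity on the first line is $1/\mathfrak m$. In the same way, that on the second line is $\theta/\mathfrak m$.

*Step 4: the resonant case.* Fix $y$, and then $r$ large. Suppose $\Xi_\tau$ has an $\alpha$-point in $[-y,y]$, and put $K=K(\tau+y+r)$. By Lemma 3.3, outside an event of small probability, $T_K>\tau-y-r$. By (3.1) and Lemmas 3.1(iii) and 3.2(ii), outside another such event,
$$D_K\in[\tau-y-r,\ \tau+y+2r].$$
By Lemma 6.3, the expected number of the $D_k$ in this interval tends to 0. So the $\alpha$-points disappear in the limit. By transposition, so do the $\beta$-points. The correlation measures converge by Lemma 3.3.

*Step 5: removing the lifting.* We have $\Xi_\tau=\Xi^\circ_{\tau+\log W}$, with $W$ independent of $\Xi^\circ$. Conditioning on $|\log W|\le1$ shows that the counts of $\Xi^\circ_\tau$ in unit intervals also have uniformly exponential tails. Hence $g^\circ(\tau)=\mathbb EF(\Xi^\circ_\tau)$ is bounded and Lipschitz.

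Now $g(\tau)=\mathbb Eg^\circ(\tau+\log W)$, and the characteristic function $\Gamma(t+iy)/\Gamma(t)$ of $\log W$ has no real zeros. The Wiener–Pitt Tauberian theorem [R, Theorem 9.7] states that a bounded slowly oscillating function has a limit at infinity if its convolution with such a density does, and that the two limits agree. Thus $g^\circ$ has the same limit as $g$, and the claims for $\Xi^\circ_\tau$ follow.

Finally, let $\kappa(y)=e^{ty-e^y}/\Gamma(t)$ be the density of $\log W$. For $x=e^{-\tau}$,
$$x\tilde\rho_1(x)=\mathbb E\sum_i\kappa\big(\log(1/\alpha_i)-\tau\big).$$
The intensity measures of the $\alpha$-points of $\Xi^\circ_\tau$ are uniformly bounded on unit intervals and converge to $dy/\mathfrak m$. Since $\kappa$ is continuous and decays exponentially, the right side tends to $1/\mathfrak m$. ∎

## §7. An application: disjointness

**Theorem 7.1.** *Two nondegenerate z-measures are mutually singular unless they have the same $\theta$ and the same unordered pair $\{z,z'\}$.*

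*Proof.* By (4.1), both $\log\alpha_k$ and $\log\beta_{l_k}$ equal $-D_k+O(\log k)$ almost surely. Since $X_k\ge\eta\zeta(s_k)$, for each $\epsilon>0$ the differences $D_{\lceil(1+\epsilon)k\rceil}-D_k$ grow at least linearly in $k$. Hence
$$\frac1k\,\#\{j:\beta_j>\alpha_k\}\to\theta\quad\text{almost surely.}$$
So measures with different $\theta$ are disjoint.

Now fix $\theta$, and let $Q\ne Q_1$ be the polynomials attached to the two measures. On some interval of length greater than 1, the ratio $Q_1/Q$ stays away from 1. Infinitely many boxes have their contents in this interval. By Kakutani's theorem, the two laws of the array of loads are singular. The trajectory of $\Lambda$ determines the loads, since $w(s)=\int_0^\infty\pi_s(\Lambda(\tau))\,d\tau$. So the two laws of the trajectory are singular.

A trajectory consists of the jump chain and the holding times, and these are independent. The holding times are independent exponentials with rates $n+t$. By Kakutani's theorem again, their laws for any two values of $t$ are equivalent. Therefore the two laws of the jump chain are singular.

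By (C), these laws are mixtures of one family of measures, indexed by $\omega\in\Omega$, with the two z-measures as mixing measures. A common nonzero minorant of the z-measures would give a common nonzero minorant of the mixtures. So the z-measures are singular. ∎
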